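\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\HJB}{\mathsf{HJB}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
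\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Transport duality on von Neumann algebras]{Duality for the noncommutative transport distance on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Wirth's Hamilton--Jacobi--Bellman formula for the entropically regularized Carlen--Maas distance from matrix algebras to von Neumann algebras, allowing unbounded generators and arbitrary normal states. We determine exactly for which operator means this extension holds. Without regularization the formula remains true for bounded generators, but can fail for unbounded ones. In general, weak subsolutions compute the lower semicontinuous envelope of the distance.
\end{abstract}

\maketitle

\section*{Introduction}

The Benamou--Brenier formula \cite{BB00} describes the Wasserstein distance by a least action principle, whose dual is a maximization over subsolutions of the Hamilton--Jacobi equation. Carlen and Maas \cite{CM17} used such an action to associate a distance $\W_0$ on density matrices with a quantum Markov semigroup. Becker and Li \cite{BL21} obtained its entropic regularization $\W_\epsilon$ by adding $\epsilon$ times the generator to the continuity equation.

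Wirth \cite{Wir21} proved a dual formula for $\W_\epsilon$, $\epsilon\geq0$, for invertible density matrices and ergodic semigroups with detailed balance on matrix algebras. It was preceded by results for finite graphs \cite{EMW19,GLM19} and for matrices with the arithmetic mean \cite{CGGT20}. He also proposed the problem of extending the formula to infinite-dimensional systems. Several constructions of the distance exist there \cite{Hor18,Hor19,Wir18,CH26}, but we know of no corresponding duality theorem. For classical diffusions, the entropic cost on $\mathsf{RCD}^*(K,N)$ spaces is treated in \cite{GT20}, and the primal and dual distances of local Dirichlet forms are compared in \cite{AES16}.

We address this problem for two classes of quantum Markov semigroups, which are described precisely in the next section.
\begin{itemize}
\item[(F)] Feller semigroups whose generator has a $\ast$-algebra as a core. No trace, symmetry or invariant state is required. This class contains every semigroup with bounded generator on any von Neumann algebra.
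\item[(S)] All tracially symmetric semigroups with a carr\'e du champ on semifinite von Neumann algebras. This is the setting of \cite{Wir18}.
\end{itemize}
Ergodicity is assumed in neither case. The cost $\W_\epsilon$ depends on an operator mean $\Lambda$, and the Carlen--Maas distance belongs to the logarithmic mean.

\begin{theorem*}
Let $(P_t)$ be a quantum Markov semigroup of class \textup{(F)} or \textup{(S)}.
\begin{enumerate}
\item[(i)] Suppose that $\Lambda(1,0)=\Lambda(0,1)=0$, as for the logarithmic mean. If $\epsilon>0$, or if $\epsilon=0$ and the generator is bounded, then for all normal states $\rho_0,\rho_1$
\begin{equation}\label{eq:main}
\frac12\W_\epsilon^2(\rho_0,\rho_1)=\sup\{\rho_1(A_1)-\rho_0(A_0)\mid A\in\HJB_\epsilon\}.\tag{D}
\end{equation}
Whenever the cost is finite, it is attained by a curve of normal states.
\item[(ii)] For every $\Lambda$, the lower semicontinuous envelope of $\frac12\W_0^2$ is the supremum over weak subsolutions. In class \textup{(S)} with finite trace, \eqref{eq:main} holds for $\epsilon=0$ exactly at those pairs at which $\W_0$ is lower semicontinuous.
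\item[(iii)] The hypotheses of \textup{(i)} cannot be dropped. For every mean with $\Lambda(1,0)+\Lambda(0,1)>0$ there is an ergodic semigroup of class \textup{(S)} with bounded generator for which \eqref{eq:main} fails for every $\epsilon\geq0$. For the logarithmic mean and $\epsilon=0$ it fails for an ergodic semigroup of class \textup{(S)} with unbounded generator.
\end{enumerate}
\end{theorem*}

Here $\HJB_\epsilon$ consists of the bounded solutions of a noncommutative version of $\dot A+\epsilon\Delta A+\frac12\abs{\nabla A}^2\leq0$. Part (i) contains the theorem stated in the introduction of \cite{Wir21}. By (iii), the anticommutator case, which behaves like the logarithmic one for matrices, does not extend. For finite traces we also obtain \eqref{eq:main} with $\epsilon=0$ if the diameter is finite, and for densities of finite entropy under the gradient estimate $\mathrm{GE}(K,\infty)$ of \cite{Wir18}.

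A minimax argument in the spirit of \cite{FV89} produces an optimal curve of states, but these states may be singular. The main work is to exclude this. For classical diffusions one could use the Hopf--Cole transform $2\epsilon\log P_{\epsilon(1-t)}u$, which rests on the chain rule. We replace the logarithm by a bounded, slowly varying operator monotone function and show that this still yields subsolutions.

Two questions are not settled here. We do not study dual maximizers. Moreover, although the proof of (i) applies to a cost defined for every quantum Markov semigroup (Remark \ref{rem:general}), we identify the Lagrangian with one of Benamou--Brenier type only in the classes (F) and (S).

\section{Setting and definitions}

Let $\M$ be a von Neumann algebra with predual $\M_*$. A quantum Markov semigroup (QMS) is a pointwise $\sigma$-weakly continuous semigroup $(P_t)$ of normal unital completely positive maps on $\M$. We write $\cL$ for its generator and $G_h=(1-h\cL)^{-1}$ for $h>0$. The maps $G_h$ are unital and completely positive. By the Kadison--Schwarz inequality, $G_hx\to x$ $\sigma$-strongly as $h\to0$. A subscript $h$ on a space denotes its self-adjoint part.

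\subsection*{The class (F)}
We assume that $(P_t)$ restricts to a strongly continuous semigroup on a $\sigma$-weakly dense unital $C^*$-subalgebra $\fA$, and we fix a unital $\ast$-subalgebra $\A$ that is a core for the generator of this restriction. Put $\cC=\A$ and $\cR=\M_*^+$.

If $\cL$ is bounded, one can take $\A=\fA=\M$. Other examples are Fourier multiplier semigroups on group von Neumann algebras, with the group algebra as core, and infinite tensor products of matrix semigroups with faithful invariant states, which can act on type III factors.

We use the tangent bimodule of \cite{Sau89}. On the kernel of the multiplication map $\A\otimes\A\to\A$ consider the operations induced by
\[
(x\otimes y\,|\,x'\otimes y')=\tfrac12y^*\cL(x^*x')y',\qquad J(x\otimes y)=-y^*\otimes x^*,
\]
and put $\partial a=a\otimes1-1\otimes a$ and $\abs\xi^2=(\xi|\xi)$. On this kernel the form is the limit of the forms with $\cL$ replaced by $P_t/t$. Hence $0\leq\abs{x\xi}^2\leq\norm x^2\abs\xi^2$. The separated completion for $\norm{\abs\xi}+\norm{\abs{J\xi}}$ is a Banach $\fA$-bimodule $\cH$. The map $\partial$ is a derivation, $J\partial a=\partial a^*$, and
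\begin{equation}\label{eq:product}
\cL(ab)=a\cL(b)+\cL(a)b+2(\partial a^*|\partial b).
\end{equation}

\subsection*{The class (S)}
We assume that $(P_t)$ is symmetric with respect to a normal semifinite faithful trace $\tau$. By \cite{CS03}, its Dirichlet form is $\E(a)=\norm{\partial a}^2$, where $\partial$ is a closed derivation into a Hilbert bimodule $\cH$ over $D(\E)\cap\M$. This bimodule has an anti-unitary involution $J$ with $J(x\xi y)=y^*(J\xi)x^*$ and $J\partial a=\partial a^*$. As in \cite{Wir18}, the existence of a carr\'e du champ means that both actions extend normally to $\M$. We set $\partial1=0$ and
\begin{align*}
\A&=(D(\E)\cap\M)+\IC1,&\fA&=\overline{(L^2\cap\M)+\IC1}^{\,\norm\cdot},\\
\cC&=G_1(L^2\cap\M)+\IC1,&\cR&=L^1_+\cap\M\cap D(\E).
\end{align*}
We write $\rho(x)=\tau(\rho x)$, and we define $\rho(\cL a)=-\E(a,\rho)$ for $a\in\A_h$ and $\rho\in\cR$. The element $\abs\xi^2\in L^1_+$ is determined by $\tau(x\abs\xi^2)=\langle\xi,\xi x\rangle$.

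\medskip
If a QMS belongs to both classes, we fix one of the descriptions. In either class $\cR$ is dense in $\M_*^+$, the algebra $\fA$ is invariant under $P_t$ and $G_h$, and $\cC\subset\A$ is dense in $G_1\fA=G_h\fA$ for the graph norm of $\cL$.

\subsection*{Means and the action}
By \cite{KA80}, an operator mean has the form
\[
\Lambda(x,y)=\int_{[0,1]}\big((1-s)x^{-1}+sy^{-1}\big)^{-1}\,d\mu(s)
\]
with a probability measure $\mu$. Thus $\Lambda(1,0)+\Lambda(0,1)=\mu(\{0,1\})$. Using the variational description of harmonic means of quadratic forms (compare \cite{PW75}), we define for $\xi,\chi\in\cH$ and $\rho\in\cR$
\begin{equation}\label{eq:norm}
\begin{aligned}
k_s(\xi,\chi)&=s\abs{\xi+(1-s)\chi}^2+(1-s)\abs{J(\xi-s\chi)}^2,\\
\norm\xi_\rho^2&=\int_{[0,1]}\inf_{\chi\in\cH}\rho(k_s(\xi,\chi))\,d\mu(s).
\end{aligned}
\end{equation}
This is a quadratic form in $\xi$, and $\langle\cdot,\cdot\rangle_\rho$ denotes the associated real bilinear form.

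The infimum of a family of continuous functions on an interval is the infimum of a countable subfamily. Dominated convergence therefore gives
\begin{equation}\label{eq:simple}
\norm\xi_\rho^2=\inf_{(\chi_s)}\rho\Big(\int k_s(\xi,\chi_s)\,d\mu(s)\Big),
\end{equation}
where $(\chi_s)$ runs over the simple Borel functions with values in any given dense subspace of $\cH$.

In class (S), the spectral theorem gives $\norm\xi_\rho=\norm{\Lambda(L(\rho),R(\rho))^{1/2}\xi}$, where $L$ and $R$ are the two actions. This is the definition in \cite{Wir18}, and we use it for all $\rho\in L^1_+$.

In the matrix setting of \cite{Wir21}, viewed as an instance of (F), the forms $\rho(\abs{J\xi}^2)$ and $\rho(\abs\xi^2)$ are those of $\bigoplus_je^{\omega_j/2}L(\rho)$ and $\bigoplus_je^{-\omega_j/2}R(\rho)$ on the bimodule generated by the gradients. This bimodule is invariant under both operators, since $(e^{\omega_j}\partial_ja)_j=\sigma^{-1}\nabla(\sigma a\sigma^{-1})\sigma$. For the logarithmic mean we thus recover $\norm{\partial a}_\rho^2=\langle\nabla a,[\rho]_{\vec\omega}\nabla a\rangle$.

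For $\epsilon\geq0$, $a\in\A_h$ and $\rho\in\cR$ let
\begin{align*}
H_\epsilon(a,\rho)&=\epsilon\rho(\cL a)+\tfrac12\norm{\partial a}_\rho^2,\\
\K_\epsilon&=\{(a,b)\in\A_h\times\fA_h\mid H_\epsilon(a,\rho)\leq\rho(b)\text{ for all }\rho\in\cR\}.
\end{align*}
The set $\K_\epsilon$ is convex, contains $0$, and is stable under adding $(c1,b)$ with $c\in\IR$ and $b\in\fA_+$. We write $\overline\K_\epsilon$ for its norm closure. The Lagrangian at a positive functional $\rho$ in a self-adjoint direction $e$ is
\[
\ell_\epsilon(\rho,e)=\sup\{e(a)-\rho(b)\mid(a,b)\in\K_\epsilon\}.
\]
It is nonnegative, jointly sublinear and lower semicontinuous. As usual for sublinear integrands \cite{GS64}, the action of a curve is defined as a supremum over partitions:
\[
\cS_\epsilon(\rho)=\sup_{t_0<\dots<t_N}\sum_{k=1}^N\ell_\epsilon\Big(\int_{t_{k-1}}^{t_k}\rho_t\,dt,\ \rho_{t_k}-\rho_{t_{k-1}}\Big).
\]
The action is convex and additive over adjacent intervals. For $C^1$ curves it equals $\int\ell_\epsilon(\rho_t,\dot\rho_t)\,dt$, by Jensen's inequality and Fatou's lemma.

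\begin{definition}
For normal states $\rho_0,\rho_1$, the quantity $\frac12\W_\epsilon^2(\rho_0,\rho_1)$ is the infimum of $\cS_\epsilon(\rho)$ over all weakly continuous curves $(\rho_t)_{t\in[0,1]}$ of normal states from $\rho_0$ to $\rho_1$.
\end{definition}

The next proposition identifies this with the Benamou--Brenier problem. For class (S) and $\epsilon>0$, see Proposition \ref{prop:lagrangian}.

\begin{proposition}\label{prop:BB}
In class \textup{(F)} let $\epsilon\geq0$ and $\T=\A_h$. In class \textup{(S)} let $\epsilon=0$, let $\Lambda$ be symmetric, and let $\T$ consist of those $a\in\A_h$ for which $\norm{\partial a}_\rho$ is bounded on the normal states. For a weakly continuous curve of normal states, $\cS_\epsilon(\rho)$ is the least value of $\frac12\int_0^1\norm{v_t}_{\rho_t}^2\,dt$ among the weak solutions of
\[
\frac{d}{dt}\rho_t(a)=\epsilon\rho_t(\cL a)+\langle v_t,\partial a\rangle_{\rho_t},\qquad a\in\T,
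\]
and it is infinite if there is no solution. Here $v$ ranges over the completion of the $\partial\T$-valued step functions for $\int_0^1\norm\cdot_{\rho_t}^2\,dt$.
\end{proposition}
\begin{proof}
We first show that $\T$ is the projection of $\K_\epsilon$ to the first coordinate, and that
\begin{equation}\label{eq:envelope}
H_\epsilon(a,\omega)=\inf\{\omega(b)\mid(a,b)\in\K_\epsilon\},\qquad a\in\T,\ \omega\in\M_*^+.
\end{equation}
In class (F) this follows from \eqref{eq:simple}.

In class (S), the inequality defining $\K_0$ extends to bounded $\omega\in L^1_+$ by approximation with $P_t\omega$, and then to all $\omega$ by monotone convergence along $\omega\wedge n$. Conversely, for $a\in\T$ the function $\omega\mapsto\frac12\norm{\partial a}^2_\omega$ is homogeneous, concave and upper semicontinuous on $L^1_+$ \cite[Section 3]{Wir18}. It is thus the infimum of its linear majorants $b\in\M_+$. These can be taken in $\fA$: replace $b$ by $(1+\delta)pbp+(1+\delta^{-1})\norm b(1-p)\geq b$, let the projection $p$ of finite trace tend to $1$, and then let $\delta\to0$.

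By \eqref{eq:envelope}, we have $H_\epsilon(a,\int_I\rho_t\,dt)\geq\int_IH_\epsilon(a,\rho_t)\,dt$ for every interval $I$. If $I$ is subdivided with mesh tending to zero, the sum of the left sides converges to the right side, by weak upper semicontinuity and Fatou's lemma. Hence
\[
\cS_\epsilon(\rho)=\sup_A\Big(\Phi(A)-\frac12\int_0^1\norm{\partial A_t}_{\rho_t}^2\,dt\Big).
\]
Here $A$ runs over the $\T$-valued step functions, and $\Phi$ is the linear functional with $\Phi(1_{[s,t)}a)=\rho_t(a)-\rho_s(a)-\epsilon\int_s^t\rho_r(\cL a)\,dr$. The claim now follows from the Riesz representation theorem.
\end{proof}

For $\epsilon=0$ the infimum is the same over strongly measurable curves, as one sees by extending a curve constantly, mollifying in time and rescaling. Thus Proposition \ref{prop:BB} recovers the variational problems of \cite{Wir18} and \cite{Wir21}.

\section{A noncommutative Hopf--Cole inequality}

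For $\kappa\in(0,1]$ let
\[
w(r)=\frac\kappa2e^{-\kappa\abs{\log r}},\qquad F(x)=\int_0^\infty\frac{x}{x+r}\,w(r)\,\frac{dr}r.
\]
Then $\int w\,dr/r=1$, $w\leq\kappa/2$ and $\abs{rw'}=\kappa w$. The function $F$ is an operator monotone and operator concave homeomorphism from $[0,\infty)$ onto $[0,1)$. The substitution $r\mapsto1/r$ gives $F(1)=\frac12$, so $F(x)\geq x/2$ on $[0,1]$. For positive invertible $u$ and $R_r=(u+r)^{-1}$, the Fr\'echet derivative is $dF(u)x=\int wR_rxR_r\,dr$. Finally put
\[
m(\kappa)=\int_{[0,1]}\min\Big\{1,\frac{\kappa}{s(1-s)}\Big\}\,d\mu(s).
\]
Note that $m(\kappa)\to\Lambda(1,0)+\Lambda(0,1)$ as $\kappa\to0$.

We need to apply $\partial$ and $\cL$ to $F(u)$. In class (F) we do so in the completion of $\A$ for the norm $\norm a+\norm{\cL a}+\norm{\partial a}$, which is a Banach algebra by \eqref{eq:product}. In class (S), $\A$ is already a Banach algebra, with the sum of the operator and form norms on $D(\E)\cap\M$. By the product rules, the algebra norm of $v^n$ is $O(n^2\norm v^{n-2})$. The Neumann series therefore shows that $R_r$ exists in this Banach algebra for all $r\geq0$ if $u\in\A$ is positive and invertible. The integral defining $F(u)$ converges there as well.

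\begin{lemma}\label{lem:key}
Let $u\in\cC$ be positive and invertible, and put
\[
\zeta_r=R_r^{1/2}(\partial u)R_r,\qquad\Delta=\int_0^\infty w(r)\abs{\zeta_r}^2\,dr.
\]
Then for all $\rho\in\cR$,
\[
\rho(\cL F(u))=\rho(dF(u)\cL u)-2\rho(\Delta),\qquad\norm{\partial F(u)}_\rho^2\leq m(\kappa)\rho(\Delta).
\]
More precisely, there is a bounded piecewise continuous function $s\mapsto\chi_s^0$ such that $k_s(\partial F(u),\chi_s^0)\leq\min\{1,\kappa/(s(1-s))\}\Delta$.
\end{lemma}
\begin{proof}
Write $X_r=R_r(\partial u)R_r=-\partial R_r$. Since $F(u)=\int w(1-rR_r)\,dr/r$, we have
\begin{equation}\label{eq:gradient}
\xi:=\partial F(u)=\int wX_r\,dr=\int wR_r^{1/2}\zeta_r\,dr.
\end{equation}
For the first identity it suffices to show
\begin{equation}\label{eq:resolvent}
\rho(\cL R_r)=-\rho(R_r(\cL u)R_r)+2\rho(\abs{\zeta_r}^2).
\end{equation}
In class (F), apply \eqref{eq:product} to $R_r(u+r)=1$ and multiply by $R_r$ from the right. In class (S), the product rule gives
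\[
-\rho(R_r(\cL u)R_r)=\langle\partial u,\partial(R_r\rho R_r)\rangle=-\E(R_r,\rho)-\norm{\zeta_r\rho^{1/2}}^2-\norm{\rho^{1/2}J\zeta_r}^2,
\]
and both squared norms equal $\rho(\abs{\zeta_r}^2)$. This proves \eqref{eq:resolvent}.

Left multiplication is a $\ast$-representation for each of the forms $\rho(\abs\cdot^2)$, where $\rho\in\M_*^+$ in class (F) and $\rho\in\M_+$ in class (S). For self-adjoint $c_r\in\fA$, the Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:CS}
\Big|\int wc_r\zeta_r\,dr\Big|^2\leq\Big\|\int wc_r^2\,dr\Big\|\,\Delta.
\end{equation}
As $J\xi=\xi$ and $\int wR_r\,dr\leq\int w\,dr/r=1$, we get $k_s(\xi,0)=\abs\xi^2\leq\Delta$.

To gain the factor $\kappa$ we split $\xi$ in a different way. Let
\[
g_r=uR_r+\frac{rw'(r)}{2w(r)},\qquad\eta=\int wg_rX_r\,dr.
\]
From $rR_r=1-uR_r$ we obtain $uR_rX_r+X_ruR_r=X_r+\frac d{dr}(rX_r)$. Since $rX_r$ vanishes at $0$ and at $\infty$, integration by parts gives
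\[
\eta+J\eta=\int w\Big(X_r+\frac d{dr}(rX_r)\Big)\,dr+\int rw'X_r\,dr=\xi.
\]
Moreover, $\int_0^\infty u^2R_r^3\,dr=\frac12$, so that
\[
\int wg_r^2R_r\,dr\leq2\int wu^2R_r^3\,dr+\frac{\kappa^2}2\int wR_r\,dr\leq\frac\kappa2+\frac{\kappa^2}2\leq\kappa.
\]
By \eqref{eq:CS}, $\abs\eta^2\leq\kappa\Delta$. For $\chi=\eta/s-J\eta/(1-s)$ we have $\xi+(1-s)\chi=\eta/s$ and $J(\xi-s\chi)=\eta/(1-s)$, hence
\[
k_s(\xi,\chi)=\frac{\abs\eta^2}{s(1-s)}\leq\frac{\kappa}{s(1-s)}\Delta.
\]
Take this $\chi$ as $\chi_s^0$ where $s(1-s)>\kappa$, and $\chi_s^0=0$ elsewhere.
\end{proof}

\begin{proposition}\label{prop:HC}
Suppose that $\Lambda(1,0)=\Lambda(0,1)=0$, and that $\epsilon>0$ or $\cL$ is bounded. For every $\delta>0$ there are $\alpha>0$, $\kappa\in(0,1]$ and $\lambda\geq1/\delta$ such that
\[
\big(\lambda F(u),\ \lambda\alpha\,dF(u)\cL u+\lambda\delta\big)\in\overline\K_\epsilon
\]
for all positive invertible $u\in G_1\fA$.
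\end{proposition}
\begin{proof}
Let $\alpha=\epsilon$ if $\epsilon>0$, and $\alpha=\delta/(1+\norm\cL)$ otherwise. Choose $\kappa$ so small that $\lambda=4\alpha/m(\kappa)\geq1/\delta$. For $u\in\cC$, Lemma \ref{lem:key} gives
\[
H_\alpha(\lambda F(u),\rho)\leq\lambda\alpha\rho(dF(u)\cL u).
\]
If $\epsilon=0$, then $H_0(\lambda F(u),\rho)$ exceeds the left side by at most $\lambda\alpha\norm\cL\rho(1)\leq\lambda\delta\rho(1)$. Hence the pair lies in $\overline\K_\epsilon$. In class (F) this uses that $H_\epsilon(\cdot,\rho)$ is continuous in the algebra norm, uniformly over states $\rho$. The general case follows by approximating $u$ in the graph norm.
\end{proof}

As a first application, we show that the Lagrangian in class (S) has the Benamou--Brenier form at every density for which $H_\epsilon$ is defined.

\begin{proposition}\label{prop:lagrangian}
In class \textup{(S)} let $\epsilon>0$ and $\Lambda(1,0)=\Lambda(0,1)=0$. For $\rho\in\cR$ and self-adjoint $e\in\M_*$,
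\[
\ell_\epsilon(\rho,e)=\inf\big\{\tfrac12\norm v_\rho^2\ \big|\ e(a)=\epsilon\rho(\cL a)+\langle v,\partial a\rangle_\rho\text{ for all }a\in\A_h\big\},
\]
where $v$ ranges over the $\norm\cdot_\rho$-completion of $\partial\A_h$.
\end{proposition}
\begin{proof}
By the Riesz theorem the right side is $\sup_{a\in\A_h}(e(a)-H_\epsilon(a,\rho))$, which dominates $\ell_\epsilon(\rho,e)$. Both sides are infinite unless $e(1)=0$. It remains to show $e(a)-H_\epsilon(a,\rho)\leq\ell_\epsilon(\rho,e)$, and we may assume $a\geq1$.

Choose $\kappa$ with $\lambda=2\epsilon/m(\kappa)>\norm a$. Then $a=\lambda F(x)$ with $x$ positive and invertible, and $x\in\A$ by Lipschitz functional calculus. As $h\to0$, we have $G_hx\to x$ $\sigma$-strongly and $\partial G_hx\to\partial x$. Formula \eqref{eq:gradient} holds for all positive invertible elements of $\A$, so $\partial F(G_hx)\to\partial F(x)$ by normality of the actions. We may therefore assume $a=\lambda F(u)$ with $u\in\cC$.

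The vectors $\chi$ with $\abs\chi^2,\abs{J\chi}^2\in\M$ form a dense subspace of $\cH$. Indeed, any $\chi$ is the limit of the vectors $1_{[0,n]}(\abs{J\chi}^2)\,\chi\,1_{[0,n]}(\abs\chi^2)$. Given $\delta>0$, the argument for \eqref{eq:simple} provides a simple function $(\chi_s)$ with values in this subspace such that
\[
k=\int k_s(\partial F(u),\chi_s^0+\chi_s)\,d\mu(s)
\]
satisfies $\rho(k)\leq\norm{\partial F(u)}_\rho^2+\delta$. By Lemma \ref{lem:key}, $k\leq2m(\kappa)\Delta+C$ for a constant $C$. Thus $y=\frac{\lambda^2}2k-2\epsilon\lambda\Delta\in L^1$ is bounded above, and
\[
b_n=\epsilon\lambda\,dF(u)\cL u+y\vee(-n)\in\fA_h.
\]
Lemma \ref{lem:key} and \eqref{eq:norm} give $(a,b_n)\in\K_\epsilon$ and $\lim_n\rho(b_n)\leq H_\epsilon(a,\rho)+\lambda^2\delta/2$. Now let $\delta\to0$.
\end{proof}

\section{Duality}

\begin{definition}
A curve $A\in C^1([0,1];\M_h)$ with values in $\A$ is a \emph{Hamilton--Jacobi--Bellman subsolution} if
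\[
\rho(\dot A_t)+\epsilon\rho(\cL A_t)+\frac12\norm{\partial A_t}_\rho^2\leq0\qquad\text{for all }t\in[0,1],\ \rho\in\cR.
\]
Equivalently, $(A_t,-\dot A_t)\in\K_\epsilon$ for all $t$. We write $\HJB_\epsilon$ for the set of subsolutions and $D_\epsilon(\rho_0,\rho_1)$ for the right side of \eqref{eq:main}.
\end{definition}

A \emph{generalized curve} is a family $(\rho_t)$ of states on $\fA$ such that $t\mapsto\rho_t(x)$ is measurable for each $x\in\fA$. Its action is defined by the same formula as before. We call the curve \emph{regular} if, for $0<t<1$, the state $\rho_t$ is a weak$^*$ cluster point of $\frac1h\int_t^{t+h}\rho_r\,dr$ as $h\searrow0$. A state on $\fA$ is called normal if it has a normal extension to $\M$, and it is then identified with this extension.

We begin with the easy inequality.

\begin{lemma}\label{lem:weak}
Let $\rho$ be a generalized curve. If $A\in C^1([s,t];\fA_h)$ and $B\in C([s,t];\fA_h)$ satisfy $(A_r,B_r)\in\overline\K_\epsilon$ for all $r$, then
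\[
\rho_t(A_t)-\rho_s(A_s)\leq\int_s^t\rho_r(\dot A_r+B_r)\,dr+\cS_\epsilon(\rho|_{[s,t]}).
\]
For weakly continuous curves of normal states, one may replace $\fA$ by $\M$ and $\overline\K_\epsilon$ by the $\sigma$-weak closure of $\K_\epsilon$. In particular, $D_\epsilon\leq\frac12\W_\epsilon^2$.
\end{lemma}
\begin{proof}
In either case, passing to the closure does not change the action. For a partition $(t_k)$ of $[s,t]$, the left side equals
\[
\sum_k(\rho_{t_k}-\rho_{t_{k-1}})(A_{t_k})+\sum_k\rho_{t_{k-1}}(A_{t_k}-A_{t_{k-1}}).
\]
Up to errors that vanish with the mesh, the first sum is at most $\cS_\epsilon(\rho|_{[s,t]})+\int\rho_r(B_r)\,dr$, and the second is a Riemann sum of the bounded measurable function $r\mapsto\rho_r(\dot A_r)$. Averaging over all translates of a grid of width $h$ turns this Riemann sum into the integral, up to $O(h)$.
\end{proof}

For the converse we use the following case of the minimax theorem \cite{Fan53}.

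\begin{theorem}\label{thm:minimax}
Let $X$ be a compact convex subset of a locally convex space, and let $Y$ be a convex set. If $f\colon X\times Y\to\IR$ is affine in each variable and continuous in the first, then $\min_x\sup_yf(x,y)=\sup_y\min_xf(x,y)$.
\end{theorem}

\begin{proposition}\label{prop:generalized}
Let $\epsilon\geq0$ and let $\Lambda$ be any mean. If $D=D_\epsilon(\rho_0,\rho_1)<\infty$, there is a regular generalized curve from $\rho_0$ to $\rho_1$ with action at most $D$.
\end{proposition}
\begin{proof}
Let $X$ be the state space of $C([0,1];\fA)$. Let $Y$ be the set of pairs $(A,B)\in C^1([0,1];\fA_h)\times C([0,1];\fA_h)$ with values in $\K_\epsilon$. If $(A,B)\in Y$ and $c=\max_{\Psi\in X}\Psi(\dot A+B)$, then $t\mapsto A_t-ct$ is a subsolution, so $\rho_1(A_1)-\rho_0(A_0)-c\leq D$. By Theorem \ref{thm:minimax} there is $\Psi\in X$ with
\begin{equation}\label{eq:Psi}
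\rho_1(A_1)-\rho_0(A_0)-\Psi(\dot A+B)\leq D\qquad\text{for all }(A,B)\in Y.
\end{equation}
Scalar-valued $A$ and $B=0$ give $\Psi(\phi1)=\int\phi\,dt$ for $\phi\in C[0,1]$. For real $\phi$ and $x\in\fA_h$ we have $\pm\phi x\leq\abs\phi\norm x$. Hence $\Psi(\phi x)=\int\phi f_x\,dt$, where $x\mapsto f_x\in L^\infty(0,1)$ is linear, positive and unital. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define
\[
\rho_t(x)=\lim_{n\to\mathcal U}n\int_t^{t+1/n}f_x(r)\,dr,\qquad0<t<1.
\]
For each $x$, Lebesgue's differentiation theorem gives $\rho_t(x)=f_x(t)$ almost everywhere. Together with the given endpoints, this is a regular generalized curve.

Let $0=t_0<\dots<t_N=1$ and $(a_k,b_k)\in\K_\epsilon$. Put $\psi_0=1$ and $\psi_N=0$. For $0<k<N$ and large $n$, let $\psi_k$ rise linearly from $0$ to $1$ on $[t_k,t_k+1/n]$ and be constant on either side. The functions $\phi_k=\psi_{k-1}-\psi_k$ form a partition of unity. Apply \eqref{eq:Psi} to mollifications of $\sum_k\phi_k\cdot(a_k,b_k)$, remove the mollification, and let $n\to\mathcal U$. This gives
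\[
\sum_k\Big(\rho_{t_k}(a_k)-\rho_{t_{k-1}}(a_k)-\int_{t_{k-1}}^{t_k}\rho_t(b_k)\,dt\Big)\leq D.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:normal}
Under the hypotheses of Proposition \ref{prop:HC}, a regular generalized curve with normal endpoints and $\cS_\epsilon(\rho)<\infty$ is a weakly continuous curve of normal states.
\end{proposition}
\begin{proof}
Fix $\delta>0$, take $\alpha,\kappa,\lambda$ from Proposition \ref{prop:HC}, and put $\delta'=(1+\cS_\epsilon(\rho))\delta$. Let $E$ be the norm closure of $G_1\fA$. The semigroup is strongly continuous on $E$.

\emph{Step 1: comparison with the semigroup.} If $u\in G_1E$ is positive and invertible, then $u_r=P_{\alpha(t-r)}u$ is a $C^1$ curve of positive invertible elements of $G_1\fA$. For $A_r=\lambda F(u_r)$, Proposition \ref{prop:HC} says that $(A_r,\lambda\delta-\dot A_r)\in\overline\K_\epsilon$. Lemma \ref{lem:weak} yields
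\begin{equation}\label{eq:Harnack}
\rho_t(F(u))\leq\rho_s(F(P_{\alpha(t-s)}u))+\delta',\qquad s\leq t.
\end{equation}
This extends to all positive $u\in E$, by approximating $u$ with $G_hu+h$.

\emph{Step 2: a bound on all of $\fA$.} Let $x\in\fA$ with $0\leq x\leq1$, let $0<t<t+h\leq1$, and put $u=G_{\alpha h}x$. Then $\alpha\cL u=(u-x)/h$. If $x$ is invertible, operator concavity gives $dF(u)(u-x)\leq F(u)-F(x)$. Therefore
\[
(a,b)=\Big(\lambda F(u),\ \frac\lambda h(F(u)-F(x))+\lambda\delta\Big)\in\overline\K_\epsilon.
\]
By continuity this also holds for non-invertible $x$.

On $[t,t+h]$ let $\phi(r)=1-(r-t)/h$ and $(A,B)=\phi\cdot(a,b)$. Then $\dot A+B\leq\lambda\delta-\frac\lambda h\phi F(x)$. Lemma \ref{lem:weak}, \eqref{eq:Harnack} and Jensen's inequality give
\[
\frac1h\int_t^{t+h}\phi(r)\rho_r(F(x))\,dr\leq\rho_t(F(u))+\delta'\leq F\big(\rho_0(P_{\alpha t}G_{\alpha h}x)\big)+2\delta'.
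\]
The left side is at least $\frac1{4h}\int_t^{t+h/2}\rho_r(x)\,dr$. Letting $h\to0$ and using regularity, we obtain
\begin{equation}\label{eq:UI}
\rho_t(x)\leq8F\big(\rho_0(P_{\alpha t}x)\big)+16\delta',\qquad0\leq x\leq1,\quad0<t<1.
\end{equation}

\emph{Step 3: normality.} Let $z\in\fA^{**}$ be the central projection such that $z\fA^{**}$ is the kernel of the canonical map $\fA^{**}\to\M$. By Kaplansky's density theorem, $z$ is the weak$^*$ limit of a net $0\leq x_i\leq1$ in $\fA$. Then $x_i\to0$ $\sigma$-weakly in $\M$, and \eqref{eq:UI} gives $\rho_t(z)\leq16\delta'$. Since $\delta$ is arbitrary, $\rho_t$ is normal. By Kaplansky's theorem again, \eqref{eq:UI} now holds for all $0\leq x\leq1$ in $\M$.

\emph{Step 4: continuity.} Let $\omega\in\M^*$ be a weak$^*$ cluster point of $\rho_r$ as $r$ tends to $t\in[0,1]$ from one side. For every $\delta$, it satisfies the bound in \eqref{eq:UI}. The argument of Step 3, with $\M$ in place of $\fA$, shows that $\omega$ is normal.

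By \eqref{eq:Harnack}, we have $\pm(\omega-\rho_t)(F(u))\leq\delta'$ for all positive $u\in E$, where the sign depends only on the side. Both states are normal and $G_hu\to u$ $\sigma$-strongly, so this extends to $u\in\fA_+$. Every $y\in\fA$ with $0\leq y\leq\frac12$ has the form $F(u)$. Letting $\delta\to0$, we find that one of the two states dominates the other. Hence $\omega=\rho_t$.
\end{proof}

\begin{theorem}[Duality formula]\label{thm:duality}
Suppose that $\Lambda(1,0)=\Lambda(0,1)=0$, and that $\epsilon>0$ or $\cL$ is bounded. Then $\frac12\W_\epsilon^2(\rho_0,\rho_1)=D_\epsilon(\rho_0,\rho_1)$ for all normal states $\rho_0,\rho_1$. If this value is finite, the infimum defining $\W_\epsilon$ is attained.
\end{theorem}
\begin{proof}
Lemma \ref{lem:weak} gives $D_\epsilon\leq\frac12\W_\epsilon^2$. If $D_\epsilon(\rho_0,\rho_1)$ is finite, the curve from Proposition \ref{prop:generalized} has action at most $D_\epsilon(\rho_0,\rho_1)$, and it is admissible by Proposition \ref{prop:normal}.
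\end{proof}

\begin{remark}\label{rem:general}
Let $(P_t)$ be an arbitrary QMS, and let $\partial_h$ be the derivation of the bounded generator $(P_h-1)/h$. Take $\A=\fA=\M$, let $\cR$ be the positive part of the domain of the predual generator $\cL_*$, and put
\[
H_\epsilon(a,\rho)=\epsilon(\cL_*\rho)(a)+\frac12\limsup_{h\to0}\norm{\partial_ha}_\rho^2.
\]
For $\epsilon>0$, Proposition \ref{prop:HC} remains valid: apply Lemma \ref{lem:key} to $(P_h-1)/h$ and $u\in D(\cL)$, and let $h\to0$. The present section uses only that proposition and the elementary properties of $\K_\epsilon$ listed after its definition. Thus, for $\epsilon>0$, Theorem \ref{thm:duality} also holds for the cost built from this Hamiltonian.
\end{remark}

\section{The unregularized distance}

In this section $\epsilon=0$ and $\Lambda$ is arbitrary. Let $\K^w$ be the $\sigma$-weak closure of $\K_0$ in $\M_h\times\M_h$. By the Hahn--Banach theorem, $(a,b)\in\K^w$ if and only if $e(a)-\rho(b)\leq\ell_0(\rho,e)$ for all $\rho\in\M_*^+$ and all self-adjoint $e\in\M_*$. A \emph{weak subsolution} is a curve $A\in C^1([0,1];\M_h)$ with $(A_t,-\dot A_t)\in\K^w$ for all $t$.

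If $(a,b)\in\K_0$, then $b\geq0$ and $(ca,c^2b)\in\K_0$ for all $c\in\IR$. Consequently $\ell_0$ is decreasing in $\rho$, and constant curves have zero action. Moreover, rescaling a curve from $[0,1]$ to an interval of length $h$ divides its action by $h$. It follows that $\W_0$ is symmetric and satisfies the triangle inequality.

\begin{theorem}\label{thm:relax}
For all normal states $\rho_0,\rho_1$,
\[
\liminf_{(\omega_0,\omega_1)\to(\rho_0,\rho_1)}\frac12\W_0^2(\omega_0,\omega_1)=\sup\{\rho_1(A_1)-\rho_0(A_0)\mid A\text{ weak subsolution}\},
\]
where the left side is the lower semicontinuous envelope for the norm topology. In class \textup{(S)} with finite trace, the right side equals $D_0(\rho_0,\rho_1)$.
\end{theorem}
\begin{proof}
The inequality $\geq$ follows from Lemma \ref{lem:weak}, because the right side is lower semicontinuous.

For $\omega,\omega'\in\M_*^+$ let $C(\omega,\omega')$ be the infimum of $\cS_0$ over weakly continuous curves $[0,1]\to\M_*^+$ joining them. Curves of finite action have constant mass, so $C$ is the sublinear extension of $\frac12\W_0^2$. Call $(x,y)\in\M_h\times\M_h$ an \emph{$h$-pair} if
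\[
\omega'(y)-\omega(x)\leq C(\omega,\omega')/h\qquad\text{for all }\omega,\omega'\in\M_*^+.
\]
This implies $y\leq x$. Let $c$ be smaller than the left side of the claimed formula. By the Hahn--Banach theorem there is a $1$-pair $(x_0,x_1)$ with $\rho_1(x_1)-\rho_0(x_0)>c$.

We claim that for each $2h$-pair $(x,y)$ there is $z$ such that $(x,z)$ and $(z,y)$ are $h$-pairs. On $\M_*^+$ define
\[
U(\omega)=\inf_{\omega'}\big(\omega'(x)+C(\omega',\omega)/h\big),\qquad V(\omega)=\sup_{\omega'}\big(\omega'(y)-C(\omega,\omega')/h\big).
\]
Then $U$ and $-V$ are sublinear. Concatenation of curves gives $\omega(y)\leq V(\omega)\leq U(\omega)\leq\omega(x)$. Hence
\[
p(e)=\inf\{U(\omega)-V(\omega')\mid\omega-\omega'=e\}
\]
is a finite sublinear functional on the self-adjoint part of $\M_*$. A linear functional $z\leq p$ satisfies $V\leq z\leq U$ on $\M_*^+$. It is therefore bounded, so $z\in\M_h$, and the claim follows.

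By iteration we obtain a decreasing family $(x_t)$, indexed by the dyadic numbers in $[0,1]$, such that $(x_t,x_{t+h})$ is an $h$-pair whenever $h=2^{-n}$ and $t\in h\mathbb Z\cap[0,1)$. Extend it to a decreasing family on $[0,1]$.

Let $\rho\in\M_*^+$, let $e\in\M_*$ be self-adjoint, and put $\omega=\rho+\delta\abs e$ with $\delta>0$. If $h\leq\delta$, the segment $\omega+re$, $0\leq r\leq h$, dominates $\rho$, so its action is at most $h\ell_0(\rho,e)$. Thus
\[
\omega(x_{t+h}-x_t)+h\,e(x_{t+h})\leq h\,\ell_0(\rho,e).
\]
Multiply by $\phi(t)$, where $\phi\in C_c^\infty(0,1)$ is a probability density, and sum by parts. Letting $h\to0$ and then $\delta\to0$, we find
\[
e\Big(\int\phi(t)x_t\,dt\Big)-\rho\Big(\int\phi'(t)x_t\,dt\Big)\leq\ell_0(\rho,e).
\]
So this pair of integrals belongs to $\K^w$. If $0<\beta<1$ and $\phi$ is supported in $(0,1-\beta)$, it follows that
\[
A_t=\beta\int\phi(r-\beta t)x_r\,dr
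\]
is a weak subsolution. It satisfies $A_0\leq\beta x_0$ and $A_1\geq\beta x_1$, so $\rho_1(A_1)-\rho_0(A_0)\geq\beta c$. Letting $\beta\to1$ proves the formula.

Finally, consider class (S) with finite trace. For invertible $\rho\in\cR$, the form $\norm{\partial\,\cdot\,}_\rho^2$ is comparable to $\E$ and hence closed. Extended by $\infty$, it is weakly lower semicontinuous on $L^2$, and thus $\sigma$-weakly lower semicontinuous on $\M$. Invertible $\rho$ suffice in the definition of $\K_0$, because $\norm\cdot_\rho\leq\norm\cdot_{\rho+\delta}$. Therefore $\K_0=\K^w$.
\end{proof}

Recall that the gradient estimate $\mathrm{GE}(K,\infty)$ of \cite{Wir18} is the inequality $\norm{\partial P_ta}_\rho^2\leq e^{-2Kt}\norm{\partial a}_{P_t\rho}^2$ for all $a\in D(\E)$, $t\geq0$ and densities $\rho$. We write $\Ent(\rho)=\tau(\rho\log\rho)$.

\begin{corollary}
Let $(P_t)$ be of class \textup{(S)} with $\tau(1)=1$. Then $\frac12\W_0^2(\rho_0,\rho_1)=D_0(\rho_0,\rho_1)$ in each of the following cases:
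\begin{enumerate}
\item[(a)] $\W_0$ is bounded on the normal states;
\item[(b)] $\Lambda$ is the logarithmic mean, $\mathrm{GE}(K,\infty)$ holds for some $K\in\IR$, and $\rho_0,\rho_1$ have finite entropy.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let $d$ be the diameter. For normal states $\rho,\rho'$ write $\rho-\rho'=\delta(\omega-\omega')$ with normal states $\omega,\omega'$ and $2\delta=\norm{\rho-\rho'}$. By convexity, the state
\[
\frac{\rho+\delta\omega'}{1+\delta}=\frac{\rho'+\delta\omega}{1+\delta}
\]
lies within distance $d\sqrt\delta$ of both $\rho$ and $\rho'$. So $\W_0$ is norm continuous, and Theorem \ref{thm:relax} applies.

(b) We may assume $K\leq0$ and $D=D_0(\rho_0,\rho_1)<\infty$. Let $(\rho_t)$ be the curve from Proposition \ref{prop:generalized}. For a probability density $\phi\in C_c^\infty(0,s)$ and $\alpha\geq0$ put
\[
Q=\int\phi(r)P_r\,dr,\qquad T_t=QP_{\alpha t},\qquad\beta=e^{2K(s+\alpha)}.
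\]
The map $t\mapsto T_t$ is $C^1$ in operator norm. For $(a,b)\in\K_\alpha$ and $\omega\in\cR$, convexity and the gradient estimate give
\[
\frac\beta2\norm{\partial T_ta}_\omega^2\leq\frac12\int\phi(r)\norm{\partial a}^2_{P_{r+\alpha t}\omega}\,dr\leq\omega(T_tb-\dot T_ta).
\]
Hence $(\beta T_ta,\beta(T_tb-\dot T_ta))\in\K_0$. Applying Lemma \ref{lem:weak} on the intervals of a partition, we get $\cS_\alpha((\rho_t\circ T_t)_t)\leq D/\beta$.

The curve $\rho_t\circ T_t$ is regular and has normal endpoints. For $\alpha>0$ it is therefore normal and weakly continuous by Proposition \ref{prop:normal}. The same holds for $\rho_t\circ Q$, which is its uniform norm limit as $\alpha\to0$. The action bound for $\alpha=0$ now gives $\frac12\W_0^2(Q\rho_0,Q\rho_1)\leq e^{-2Ks}D$.

It remains to connect $\rho_i$ with $Q\rho_i$, which we do along the semigroup as in \cite{Wir18}. For a bounded invertible density $\omega$ and $\omega_t=P_t\omega$, the chain rule reads $\partial\omega_t=\Lambda(L(\omega_t),R(\omega_t))\partial\log\omega_t$. With Young's inequality it gives
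\[
\frac d{dt}\omega_t(a)\leq\omega_t(b)-\frac12\frac d{dt}\Ent(\omega_t),\qquad(a,b)\in\K_0.
\]
So this curve has action at most $\frac12\Ent(\omega)$ on every interval $[0,r]$. By truncation and lower semicontinuity of the action, the same is true for every density of finite entropy. Averaging the curves $t\mapsto P_{rt}\rho_i$ against $\phi(r)\,dr$ gives $\W_0^2(\rho_i,Q\rho_i)\leq s\Ent(\rho_i)$. Now use the triangle inequality and let $s\to0$.
\end{proof}

\section{Failure of duality}

The following construction is similar in spirit to the duality gaps for Borel cost functions in \cite{BS11}: almost all of the mass can be moved at bounded cost, but not all of it. The value $\Lambda(1,0)$ is also known to affect other properties of nonlocal transport distances \cite{SW23}.

\begin{theorem}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\Lambda(1,0)+\Lambda(0,1)>0$ and $\epsilon\geq0$;
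\item[(b)] $\Lambda$ is the logarithmic mean and $\epsilon=0$.
\end{enumerate}
Then there are an ergodic QMS of class \textup{(S)} with finite trace and bounded invertible densities $\rho_0,\rho_1$ such that $D_\epsilon(\rho_0,\rho_1)<\infty=\W_\epsilon(\rho_0,\rho_1)$. In case \textup{(a)} the generator is bounded, and the example does not depend on $\Lambda$ or $\epsilon$.
\end{theorem}
\begin{proof}
\emph{Construction.} Let $Z=\prod_{n\geq1}\{0,\dots,n\}$, with the product $\nu$ of the uniform probability measures. Let $Z_n=\{z\mid z_n<n\}$, and let $T_n\colon Z_n\to Z$ increase the $n$-th coordinate by $1$. Put $c_n=e^{-2n}$. Let $q_n=1$ in case (a) and $q_n=n$ in case (b).

Let $X$ be the disjoint union of two copies $Z^0,Z^1$ of $Z$ and a copy $Y_n$ of each $Z_n$. Give $X$ the finite measure $\tau$ that equals $\nu$ on $Z^0$ and $Z^1$, and $(c_n/q_n)\nu$ on $Y_n$. For a function $a$ on $X$ with components $a^0,a^1,a_n$, define on $Z_n$
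\[
\nabla_n^0a=a_n-a^0,\qquad\nabla_n^1a=a_n-a^1\circ T_n,
\]
and set
\[
\E(a)=\sum_nc_n\int_{Z_n}\big(\abs{\nabla_n^0a}^2+\abs{\nabla_n^1a}^2\big)\,d\nu.
\]
On its maximal domain, which contains $\M=L^\infty(X,\tau)$, this is a conservative Dirichlet form with carr\'e du champ. The total jump rate is $2q_n$ on $Y_n$ and at most $\sum c_n$ elsewhere. So the generator is bounded in case (a).

If $\E(a)=0$, then $a^0=a_n=a^1\circ T_n$ on $Z_n$. Approximation by functions of finitely many coordinates shows that $1_{Z_n}a^1\circ T_n\to a^1$ in $L^2(\nu)$. Hence $a^0=a^1$, and this function is invariant under a change of any one coordinate. By the zero--one law $a$ is constant, so the semigroup is ergodic.

Describe a state $\rho$ by its densities $f^0,f^1,g_n$ with respect to $\nu$, and let $\theta(s,t)=\frac12(\Lambda(s,t)+\Lambda(t,s))$. With $f_n^0=f^0$ and $f_n^1=f^1\circ T_n$ we have
\begin{align*}
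\norm{\partial a}_\rho^2&=\sum_{n,i}\int_{Z_n}\theta(q_ng_n,c_nf_n^i)\abs{\nabla_n^ia}^2\,d\nu,\\
\rho(\cL a)&=\sum_{n,i}\int_{Z_n}(c_nf_n^i-q_ng_n)\nabla_n^ia\,d\nu.
\end{align*}
There is $\beta>0$ such that
\begin{equation}\label{eq:theta}
\beta\min\{s,t\}\leq\theta(q_ns,c_nt)\leq s+e^{-n}t.
\end{equation}
In case (a) this follows from $\theta(1,0)(s+t)\leq\theta(s,t)\leq s+t$. Together with the Cauchy--Schwarz inequality, these bounds also give $\abs{\rho(\cL a)}\leq C\norm{\partial a}_\rho$ for all states $\rho\in\cR$. In case (b), we have $\theta(n,e^{-2n})\geq\frac14$ and
\[
\theta(s,t)=\int_0^1s^{1-r}(e^nt)^re^{-nr}\,dr\leq\frac{s+e^nt}n,
\]
which again implies \eqref{eq:theta}.

Let $\omega_0$ and $\omega_1$ be the states given by $\nu$ on $Z^0$ and on $Z^1$, respectively. Put $\sigma=\tau/\tau(X)$ and $\rho_i=\frac12(\omega_i+\sigma)$.

\emph{The primal value is infinite.} Define $\phi_N=1_{Z^1}-\sum_{n\leq N}z_n\in L^\infty(X)$, where $z_n$ is the $n$-th coordinate on each piece of $X$. Then $\nabla_n^0\phi_N=0$ for all $n$, while $\nabla_n^1\phi_N$ equals $0$ for $n\leq N$ and $-1$ for $n>N$. Let $b_N=e^{-N}+\sum_{n>N}1_{Y_n}$. By \eqref{eq:theta},
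\[
\big(\lambda\phi_N,\ (\epsilon\lambda+\lambda^2/2)b_N\big)\in\K_\epsilon\qquad\text{for all }\lambda>0.
\]
Since $\rho_1(\phi_N)-\rho_0(\phi_N)=\frac12$, every weakly continuous curve of normal states from $\rho_0$ to $\rho_1$ satisfies
\[
\cS_\epsilon(\rho)\geq\frac\lambda2-\Big(\epsilon\lambda+\frac{\lambda^2}2\Big)\int_0^1\rho_t(b_N)\,dt.
\]
As $b_N\searrow0$, the integral tends to zero. Since $\lambda$ is arbitrary, $\cS_\epsilon(\rho)=\infty$.

\emph{The dual value is finite.} We move the mass on $Z_n$ through $Y_n$. Let $p(t)=\sin^2(\pi t)$. Define $\omega_t^n\in\cR$ by $g_n=p(t)$, by $g_k=0$ for $k\neq n$, and by
\[
(f^0,f^1)=\begin{cases}(1-p(t)1_{Z_n},\ 0)&\text{if }t\leq\frac12,\\(1-1_{Z_n},\ (1-p(t))1_{T_nZ_n})&\text{if }t\geq\frac12.\end{cases}
\]
Since $\dot p^2\leq4\pi^2\min\{p,1-p\}$, the lower bound in \eqref{eq:theta} gives $\abs{\frac d{dt}\omega_t^n(a)}\leq2\pi\beta^{-1/2}\norm{\partial a}_{\omega_t^n}$. For $A\in\HJB_\epsilon$ it follows that
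\[
\frac d{dt}\omega_t^n(A_t)\leq C'\norm{\partial A_t}_{\omega_t^n}-\frac12\norm{\partial A_t}_{\omega_t^n}^2\leq\frac{(C')^2}2,
\]
with $C'$ independent of $n$ and $A$. We have $\omega_0^n=\omega_0$ and $\norm{\omega_1^n-\omega_1}=2/(n+1)$. Therefore $\omega_1(A_1)-\omega_0(A_0)\leq(C')^2/2$. Finally $\sigma(A_1)\leq\sigma(A_0)$, because $\sigma(\cL a)=0$ for all $a$. Hence $D_\epsilon(\rho_0,\rho_1)\leq(C')^2/4$.
\end{proof}

\end{document}
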